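\documentclass[11pt,reqno]{amsart}
\usepackage[margin=2.4cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Gb}{\overline{G}}
\newcommand{\tD}{\widetilde{\Delta}}
\newcommand{\tI}{\widetilde{I}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}

\title{Relative Bruhat order of wonderful compactification via the big cell}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\setcounter{tocdepth}{1}

\begin{abstract}
Let $G$ be an adjoint group over an arbitrary field, with opposite minimal
parabolic subgroups $P$ and $P^-$. Extending work of Brion and Springer, Chen and
Li determined the closure relations among the $P\times P^-$-orbits of rational
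points in the wonderful compactification of $G$. We give a short proof of their
theorem. One cocharacter reduces the question to whether an orbit meets a
translate of the big cell, and the axioms of a Tits system decide when it does.
The algebraically closed case is not assumed. The same cocharacter computes
closures over topological fields.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a field $k$ and a connected semisimple $k$-group $G$ of adjoint type. Choose a
maximal split torus $S$ and opposite minimal parabolic $k$-subgroups $P,P^-$ with
common Levi subgroup $Z_G(S)$. They determine relative simple roots $\Delta$, and a
length function $\ell$ and a Bruhat order $\leq$ on the relative Weyl group $W$.
For $I\subset\Delta$, let $W_I$ be the standard parabolic subgroup of $W$ and $W^I$
the set of shortest representatives of $W/W_I$.

Borel and Tits \cite{BT65,BT72} proved four basic facts about the double cosets of
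$P(k)$ in $G(k)$. They are indexed by $W$, they stay distinct over the algebraic
closure, their Zariski closures are governed by $\leq$, and over a non-discrete
topological field their Zariski and topological closures agree.

Chen and Li \cite{CL25} extended all four facts to the wonderful compactification
$\Gb$ of De~Concini--Procesi \cite{DP83} and Strickland \cite{Str87}. Over
algebraically closed fields, the orbits and their order go back to Brion
\cite{Bri98} and Springer \cite{Spr02}. Our purpose is a simpler proof of the main
theorem of \cite{CL25}, which is Theorem~\ref{thm:order} below. We prove the other
three theorems as well, so no result of \cite{CL25} is used.

Each $I\subset\Delta$ has a base point $b_I\in\Gb(k)$, recalled in
\S\ref{sec:base}. We write the action of $G\times G$ as $(g,h)\cdot z=gzh^{-1}$, and
for $x,y\in W$ we put
\[
K_I(x,y)=P(k)\,x\,b_I\,y^{-1}P^-(k),\qquad O_I(x,y)=P\,x\,b_I\,y^{-1}P^- .
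\]
The first two theorems classify the orbits.

\begin{theorem}[\S\S\ref{sec:dec}--\ref{sec:geo}]\label{thm:dec}
Every $P(k)\times P^-(k)$-orbit in $\Gb(k)$ equals $K_I(\sigma\rho,\tau)$ for exactly
one choice of $I\subset\Delta$, $\sigma,\tau\in W^I$ and $\rho\in W_I$. Among the
limits $\lim_{t\to0}\lambda(t)$ with $\lambda\in X_*(S)$, the points $b_I$ are
precisely those whose $P\times P^-$-orbit is open in their $G\times G$-orbit.
\end{theorem}

\begin{theorem}[\S\ref{sec:geo}]\label{thm:geo}
For distinct quadruples $(I,\sigma,\rho,\tau)$ as above, the varieties
$O_I(\sigma\rho,\tau)$ are disjoint. The set of $k$-points of $O_I(\sigma\rho,\tau)$
is $K_I(\sigma\rho,\tau)$.
\end{theorem}

The main theorem describes their closures.

\begin{theorem}[\S\ref{sec:order}]\label{thm:order}
For $i=1,2$, let $I_i\subset\Delta$, $\sigma_i,\tau_i\in W^{I_i}$,
$\rho_i\in W_{I_i}$ and $O_i=O_{I_i}(\sigma_i\rho_i,\tau_i)$. The following are
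equivalent.
\begin{enumerate}
\item $O_1\subset\overline{O_2}$.
\item $I_1\subset I_2$, and some $w\in W_{I_2}$ satisfies
$\sigma_2\rho_2w\leq\sigma_1\rho_1$ and $\tau_2w\leq\tau_1$.
\item $I_1\subset I_2$, and some $v\in W_{I_2}\cap W^{I_1}$ and $u\in W_{I_1}$ satisfy
\[
\sigma_2\rho_2v\leq\sigma_1\rho_1u,\qquad \tau_2vu^{-1}\leq\tau_1,\qquad
\ell(\rho_2)=\ell(\rho_2v)+\ell(v).
\]
\end{enumerate}
\end{theorem}

Condition (3) is the one in \cite{CL25}, where the $\rho_2$ of the length condition
is printed as $\rho$. For algebraically closed $k$ it is Springer's criterion
\cite[Proposition~2.4]{Spr02}. In that case the shorter form (2) is also known: see
He and Lu \cite[\S3.3]{HL11}, and Pennell, Putcha and Renner \cite{PPR97} for
reductive monoids.

\begin{theorem}[\S\ref{sec:top}]\label{thm:top}
Let $k$ carry a non-discrete $T_1$ ring topology. For the induced topology on
$\Gb(k)$, the closure of $K_I(x,y)$ is $\overline{O_I(x,y)}\cap\Gb(k)$.
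\end{theorem}

To our knowledge, the proof in \cite{CL25} is the only earlier proof of
Theorem~\ref{thm:order} over an arbitrary field. Following Brion and Springer, it
compares orbits inside one $G\times G$-orbit, and then finds the components of the
intersection of an orbit closure with a boundary stratum. This takes a dimension
formula, a study of the action of rank one parabolic subgroups, cancellativity of
that action, properness of the intersections, and a threefold induction.

We need none of these steps, because we work with open sets instead of closed ones.
Let $\Omega\subset\Gb$ be the $P\times P^-$-stable big cell. Assume $k$ is infinite,
as we may, and let $K$ be a $P(k)\times P^-(k)$-orbit in $G(k)b_JG(k)$. For
$I\subset J$, $x\in W$ and $\tau\in W^I$ we show that
\[
xb_I\tau^{-1}\in\overline K
\iff K\cap x\Omega\tau^{-1}\neq\emptyset
\iff K=K_J(a,c)\text{ for some }a\leq x,\ c\leq\tau .
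\]
The first equivalence is an explicit limit (Proposition~\ref{prop:contract}). The
second comes from the Tits system of $G(k)$ (Proposition~\ref{prop:translate}).
Together they give (1)$\Leftrightarrow$(2), with no distinction between $I=J$ and
$I\neq J$. The limit is taken along a line defined over $k$, so
Theorem~\ref{thm:top} follows at once.

The tools have a history. Contracting a translated big cell by a cocharacter is a
familiar device for Schubert varieties \cite{KL80}. Related transversal slices
appear in \cite[\S1]{Spr02} and, together with coverings by big cells, in Mokler's
work on Kac--Moody monoids \cite{Mok02}. For split groups the translates of $\Omega$
are the charts of the atlas of He and Xie \cite{HX26}, who take the closure relations
as known. We compute with $b_I$ as Putcha and Renner compute with idempotents (see
\cite{PPR97}). The contribution of this paper is to derive the closure relations
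from these charts, over any field.

\subsection{Conventions and notation}
Let $k_s\subset\overline k$ be a separable and an algebraic closure of $k$, and
$\Gamma=\operatorname{Gal}(k_s/k)$. Varieties are identified with their sets of
$\overline k$-points. A bar over a subset of a variety denotes its Zariski closure. An
element of $W$ also stands for a representative in $N_G(S)(k)$. Two representatives
differ by an element of $Z_G(S)(k)\subset P(k)\cap P^-(k)$, so $K_I(x,y)$ and
$O_I(x,y)$ do not depend on the choice. We sometimes write $P^+$ for $P$.

\section{Wonderful compactification}\label{sec:won}

This section lists the standard facts on which the proofs rest.

\subsection{Group setup}
For $I\subset\Delta$, let $P_I=L_IU_I\supset P$ and $P_I^-=L_IU_I^-\supset P^-$ be
the standard opposite parabolic $k$-subgroups. Here $L_I$ is their common Levi
subgroup, and $U_I=U_I^+$ and $U_I^-$ are their unipotent radicals. Let $Z_I$ be the
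center of $L_I$; it lies in $L_\emptyset=Z_G(S)$. Representatives of $W_I$ lie in
$L_I(k)$. We have
\begin{equation}\label{eq:levi}
P^\pm=U_I^\pm\rtimes(L_I\cap P^\pm)\ \text{ over $k$},\qquad
L_I\cap\tau^{-1}P^\pm\tau=L_I\cap P^\pm\ \text{ for $\tau\in W^I$}.
\end{equation}
The second equality holds because $\tau$ preserves the sign of every root of $L_I$.
We use the following results of \cite[\S\S4--5]{BT65} and
\cite[18.3, \S\S20--21]{Bor91}.

\begin{itemize}
\item[(G1)] Each of $P(k)$ and $P^-(k)$ forms, with $N_G(S)(k)$, a Tits system in
$G(k)$. Both have Weyl group $W$ and the same simple reflections, and
$P^-=w_0Pw_0^{-1}$ for the longest element $w_0$. In particular
$G(k)=\bigcup_{w\in W}P(k)wP^-(k)$.
\item[(G2)] The double cosets $PwP^-$, $w\in W$, are pairwise distinct. So are the
double cosets $P^-\tau P_I$, $\tau\in W^I$.
\item[(G3)] Every parabolic $k$-subgroup is $G(k)$-conjugate to some $P_I$. Two
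parabolic $k$-subgroups that are conjugate in $G$ are $G(k)$-conjugate.
\item[(G4)] If $k$ is infinite, $Q(k)$ is dense in $Q$ for every parabolic
$k$-subgroup $Q$.
\end{itemize}

We record two consequences. The axiom $sP(k)w\subset P(k)wP(k)\cup P(k)swP(k)$,
applied along a reduced expression of $x\in W$, gives
$xP(k)w\subset\bigcup_{a\leq x}P(k)awP(k)$. The same holds for $P^-$. Thus, for
every $W$-conjugate $P'$ of $P$,
\begin{equation}\label{eq:tits}
xP^\pm(k)\subset\bigcup_{a\leq x}P^\pm(k)\,a\,P'(k).
\end{equation}
Next, if $k$ is infinite, then
\begin{equation}\label{eq:easy}
a\in\overline{P^\pm(k)\,x\,P^\pm(k)}\qquad\text{for all }a\leq x .
\end{equation}
Indeed, for $\alpha\in\Delta$ the set $P(k)s_\alpha P(k)=P_{\{\alpha\}}(k)\setminus P$
is dense in $P_{\{\alpha\}}$ by (G4), so its closure contains $1$ and $s_\alpha$. The
product of these sets along a reduced expression of $x$ is $P(k)xP(k)$, and $a$ is
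the product of a subword. The case of $P^-$ is the same.

\subsection{Split case}
The variety $\Gb$ is a projective $G\times G$-equivariant compactification of $G$
over $k$, which becomes the usual wonderful compactification over $k_s$; see
\cite[\S1]{Cha20}. Choose a maximal $k$-torus $T\supset S$ and a Borel
$k_s$-subgroup $B$ with $T\subset B\subset P$. Let $B^-$ be the opposite Borel
subgroup and $\tD$ the set of absolute simple roots. As $G$ is adjoint, $\tD$
identifies $T$ with $\Gm^{\tD}$ over $k_s$. For $A\subset\tD$, let $Q_A\supset B$ and
$Q_A^-\supset B^-$ be the parabolic subgroups whose common Levi subgroup $M_A$ has
simple roots $A$. We need only the basic structure of $\Gb$
(\cite[\S6.1]{BK05}, \cite[\S1.1]{Spr02}).

\begin{itemize}
\item[(W1)] The inclusion of $T$ in $\Gb$ extends to an immersion of $\Aff^{\tD}$.
The map $R_u(B)\times\Aff^{\tD}\times R_u(B^-)\to\Gb$, $(u,z,u')\mapsto uzu'$, is an
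open immersion over $k_s$. We call its image $\Omega_0$.
\item[(W2)] Let $z_A\in\Aff^{\tD}$ have coordinates $1$ on $A$ and $0$ elsewhere.
Then $\Gb$ is the disjoint union of the orbits $Gz_AG$, and
$z_A\in\overline{Gz_{A'}G}$ if and only if $A\subset A'$.
\item[(W3)] The stabilizer of $z_A$ in $G\times G$ consists of the pairs
$(um,u'm')$ with $u\in R_u(Q_A^-)$, $u'\in R_u(Q_A)$, $m,m'\in M_A$ and $m^{-1}m'$
central in $M_A$.
\end{itemize}

\subsection{Base points and the big cell}\label{sec:base}
Restriction to $S$ maps $\tD$ into $\Delta\cup\{0\}$, and its image contains $\Delta$
\cite[21.8]{Bor91}. Let $\tI\subset\tD$ be the preimage of $I\cup\{0\}$, so that
$P_I=Q_{\tI}$, $P_I^-=Q_{\tI}^-$ and $L_I=M_{\tI}$. Let $\nu_I\in X_*(S)$ be any
cocharacter whose pairing with $\alpha\in\Delta$ is zero for $\alpha\in I$ and
positive otherwise. Define
\[
b_I=\lim_{t\to0}\nu_I(t)\in\Gb(k).
\]
The coordinates of $\Aff^{\tD}$ show that $b_I=z_{\tI}$ and that
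\begin{equation}\label{eq:limit}
\lim_{t\to0}\nu_I(t)\,b_J=b_I\qquad\text{for }I\subset J .
\end{equation}
By (W3), $L_I$ commutes with $b_I$, and $U_I^-b_I=Z_Ib_I=b_IU_I=\{b_I\}$. Hence
\begin{equation}\label{eq:diag}
K_I(xw,yw)=K_I(x,y),\qquad O_I(xw,yw)=O_I(x,y)\qquad\text{for }w\in W_I,
\end{equation}
and, using \eqref{eq:levi},
\begin{equation}\label{eq:absorb}
\tau b_IP(k)\subset P(k)\tau b_I,\qquad
P^-(k)b_I\tau^{-1}\subset b_I\tau^{-1}P^-(k)\qquad\text{for }\tau\in W^I .
\end{equation}

The \emph{big cell} is $\Omega=P\,\Omega_0\,P^-=P\,\Aff^{\tD}P^-$. It is open, being a
union of translates of $\Omega_0$, and it contains every $b_I$. Since $\Aff^{\tD}$ is
the union of the sets $Tz_A$, (W2) gives
\begin{equation}\label{eq:cell}
\Omega\cap Gb_JG=O_J(1,1).
\end{equation}

\section{Relative Bruhat decomposition}\label{sec:dec}

We show that the sets $K_I(x,\tau)$ cover $\Gb(k)$.

\subsection{$G(k)\times G(k)$-orbits}
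The first proposition is not needed for Theorem~\ref{thm:order}. Like Chanfi
\cite[\S1]{Cha20}, we attach two parabolic $k$-subgroups to a rational point. We
then apply Hilbert's Theorem~90.

\begin{proposition}\label{prop:GG}
$\Gb(k)$ is the disjoint union of the sets $G(k)b_IG(k)$, $I\subset\Delta$.
\end{proposition}

\begin{proof}
The sets are disjoint by (W2). Let $z\in\Gb(k)$. Its $G\times G$-orbit meets
$\Omega_0$, and $G(k_s)$ is dense in $G$, so some $G(k_s)\times G(k_s)$-translate of
$z$ lies in $\Omega_0(k_s)$. By (W1), $z=gz_Ah^{-1}$ for some $A\subset\tD$ and
$g,h\in G(k_s)$.

The stabilizer of $z$ in $G(k_s)\times G(k_s)$ is $\Gamma$-stable. By (W3) its
projections are $gQ_A^-(k_s)g^{-1}$ and $hQ_A(k_s)h^{-1}$, so $gQ_A^-g^{-1}$ and
$hQ_Ah^{-1}$ are defined over $k$. By (G3), $A=\tI$ for some $I$, and these groups
are $G(k)$-conjugate to $P_I^-$ and $P_I$. Parabolic subgroups are their own
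normalizers, so $g\in G(k)P_I^-(k_s)$ and $h\in G(k)P_I(k_s)$. After a translation by
$G(k)\times G(k)$ we therefore have $z=mb_I$ with $m\in L_I(k_s)$.

As $z$ and $b_I$ are rational, (W3) shows that the cocycle
$\gamma\mapsto m^{-1}\gamma(m)$ takes values in $Z_I(k_s)$. Now $Z_I$ is the subtorus
$\Gm^{\tD\setminus\tI}$ of $T$. Its coordinate characters form the unique basis of
the monoid generated by its weights in $\operatorname{Lie}U_I$, so $\Gamma$ permutes
them. Hence $H^1(k,Z_I)=1$, by Shapiro's lemma and Hilbert's Theorem~90. So
$mZ_I(k_s)$ contains a rational point $m'$, and $z=m'b_I$.
\end{proof}

\subsection{$P(k)\times P^-(k)$-orbits}

\begin{proposition}\label{prop:PP}
$G(k)b_IG(k)$ is the union of the sets $K_I(x,\tau)$ with $x\in W$ and $\tau\in W^I$.
\end{proposition}

\begin{proof}
By (G1), $G(k)=\bigcup_{\tau\in W^I}P_I(k)\tau^{-1}P^-(k)$. Since
$b_IP_I(k)=L_I(k)b_I$, the sets $G(k)b_I\tau^{-1}P^-(k)$ cover $G(k)b_IG(k)$. Now
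substitute $G(k)=\bigcup_xP(k)xP^-(k)$ and apply the second inclusion of
\eqref{eq:absorb}.
\end{proof}

\section{Geometric refinement}\label{sec:geo}

The identities \eqref{eq:diag} are the only coincidences among the orbits. As in
\cite[\S4]{CL25}, this is read off from the stabilizer of $b_I$.

\begin{proposition}\label{prop:unique}
Let $x,y,x',y'\in W$. If $O_I(x,y)$ meets $O_J(x',y')$, then $I=J$ and
$(x',y')=(xw,yw)$ for some $w\in W_I$.
\end{proposition}

\begin{proof}
We have $I=J$ by (W2). By \eqref{eq:diag} we may assume $y,y'\in W^I$, and we show
that $(x,y)=(x',y')$. There are $p\in P$ and $q\in P^-$ such that
$(g,h)=(x'^{-1}px,\ y'^{-1}qy)$ fixes $b_I$. By (W3), $h\in P_I$. Thus
$P^-yP_I=P^-y'P_I$, and $y=y'$ by (G2).

Now $h$ lies in the closed subgroup $y^{-1}P^-y$, which contains $S$. So does its
Levi component $m=\lim_{t\to0}\nu_I(t)h\nu_I(t)^{-1}\in L_I$. By \eqref{eq:levi},
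$m\in P^-$, and (W3) gives $g\in U_I^-mZ_I\subset P^-$. Thus $PxP^-=Px'P^-$, and
$x=x'$ by (G2).
\end{proof}

\begin{corollary}\label{cor:cell}
For $x,y\in W$ we have
$x\Omega y^{-1}\cap G(k)b_JG(k)=xP(k)b_JP^-(k)y^{-1}$.
\end{corollary}

\begin{proof}
We may assume $x=y=1$. By \eqref{eq:cell} and Proposition~\ref{prop:unique}, the only
orbit in Proposition~\ref{prop:PP} that meets $\Omega$ is $K_J(1,1)$, and it is
contained in $\Omega$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:dec} and~\ref{thm:geo}]
Each $x\in W$ is uniquely a product $\sigma\rho$ with $\sigma\in W^I$ and
$\rho\in W_I$. So the sets $K_I(\sigma\rho,\tau)$ cover $\Gb(k)$ by
Propositions~\ref{prop:GG} and~\ref{prop:PP}, while the larger sets
$O_I(\sigma\rho,\tau)$ are disjoint by Proposition~\ref{prop:unique}. This proves
everything except the characterization of the base points.

Every $\lambda\in X_*(S)$ is $W$-conjugate to a dominant cocharacter, so its limit is
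$wb_Iw^{-1}$ for some $w$ and $I$. By \eqref{eq:cell}, $O_I(1,1)$ is open in the
irreducible variety $Gb_IG$. Hence $O_I(w,w)$ is open there if and only if it equals
$O_I(1,1)$. This happens exactly when $w\in W_I$, and then $wb_Iw^{-1}=b_I$.
\end{proof}

\section{Relative Bruhat order}\label{sec:order}

In \S\ref{sec:translate} and \S\ref{sec:contract}, the field $k$ is infinite,
$J\subset\Delta$, and $K$ is a $P(k)\times P^-(k)$-orbit in $G(k)b_JG(k)$.

\subsection{Translates of the big cell}\label{sec:translate}

\begin{proposition}\label{prop:translate}
Let $x,y\in W$. Then $K$ meets $x\Omega y^{-1}$ if and only if $K=K_J(a,c)$ for some
$a\leq x$ and $c\leq y$.
\end{proposition}

\begin{proof}
Suppose that $K$ contains $z=ab_Jc^{-1}$ with $a\leq x$ and $c\leq y$. The set of
$(g,h)\in G\times G$ with $g^{-1}zh\in\Omega$ is open and contains $(a,c)$. By
\eqref{eq:easy} it contains a pair $(pxp',qyq')$ with $p,p'\in P(k)$ and
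$q,q'\in P^-(k)$. Then $p^{-1}zq\in K\cap x\Omega y^{-1}$.

Conversely, suppose that $K$ meets $x\Omega y^{-1}$. By Corollary~\ref{cor:cell} it
meets $xP(k)b_JP^-(k)y^{-1}$. Apply \eqref{eq:tits} to $xP(k)$ with $P'=P^-$, and use
the inclusion $P^-(k)b_J\subset b_JP^-(k)$ from \eqref{eq:absorb}. It follows that $K$
meets $ab_JP^-(k)y^{-1}$ for some $a\leq x$.

Write $a=\sigma\rho$ with $\sigma\in W^J$ and $\rho\in W_J$, and now take
$P'=\rho^{-1}P\rho$. Taking inverses in \eqref{eq:tits} gives
$P^-(k)y^{-1}\subset\bigcup_{c\leq y}P'(k)c^{-1}P^-(k)$. So $K$ meets
$ab_JP'(k)c^{-1}$ for some $c\leq y$. Since $\rho$ commutes with $b_J$,
\eqref{eq:absorb} gives
\[
ab_JP'(k)=\sigma b_JP(k)\rho\subset P(k)\sigma b_J\rho=P(k)ab_J .
\]
Hence $K=K_J(a,c)$.
\end{proof}

\subsection{Contraction}\label{sec:contract}

\begin{proposition}\label{prop:contract}
Let $I\subset J$, $x\in W$ and $\tau\in W^I$. The following are equivalent.
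\begin{itemize}
\item[(a)] $xb_I\tau^{-1}\in\overline K$.
\item[(b)] $K$ meets $x\Omega\tau^{-1}$.
\item[(c)] There is a $k$-morphism $f\colon\Aff^1\to\Gb$ with $f(k^\times)\subset K$
and $f(0)=xb_I\tau^{-1}$.
\end{itemize}
\end{proposition}

\begin{proof}
Since $k^\times$ is dense in $\Aff^1$, (c) implies (a). Since $x\Omega\tau^{-1}$ is an
open neighbourhood of $xb_I\tau^{-1}$, (a) implies (b).

Assume (b). By Corollary~\ref{cor:cell}, $K$ meets $xP(k)b_JP^-(k)\tau^{-1}$. As
$L_\emptyset$ commutes with $b_J$,
\[
P(k)\,b_J\,P^-(k)=U_\emptyset(k)\,b_J\,U_I^-(k)\,(L_I\cap P^-)(k).
\]
By \eqref{eq:levi}, $(L_I\cap P^-)(k)\,\tau^{-1}\subset\tau^{-1}P^-(k)$. So $K$
contains a point $x\,u\,b_J\,u'\tau^{-1}$ with $u\in U_\emptyset(k)$ and
$u'\in U_I^-(k)$.

Put $\lambda=\nu_\emptyset$ and $\mu=n\nu_I-\lambda$, where $n>0$ is so large that
$\mu$ pairs positively with every root of $S$ in $U_I$. For $t\neq0$ define
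\begin{align*}
f(t)&=x\,\lambda(t)\,u\,b_J\,u'\,\mu(t)\,\tau^{-1}\\
&=x\cdot\bigl(\lambda(t)u\lambda(t)^{-1}\bigr)\cdot\nu_I(t^n)b_J\cdot
\bigl(\mu(t)^{-1}u'\mu(t)\bigr)\cdot\tau^{-1}.
\end{align*}
The two lines agree because $S$ commutes with $b_J$. The first shows that
$f(k^\times)\subset K$, since $x$ and $\tau$ normalize $S$. In the second, both
bracketed factors tend to $1$ as $t\to0$, and $\nu_I(t^n)b_J$ tends to $b_I$ by
\eqref{eq:limit}. So $f$ extends to $\Aff^1$ with $f(0)=xb_I\tau^{-1}$.
\end{proof}

\subsection{Conclusion}
In the notation of Theorem~\ref{thm:order}, put $I=I_1$, $J=I_2$ and
$x_i=\sigma_i\rho_i$. Each of the three conditions implies $I\subset J$; for (1) this
follows from (W2). So we assume $I\subset J$.

\begin{proof}[Proof of Theorem~\ref{thm:order}, $(1)\Leftrightarrow(2)$]
Let $k$ be infinite and $K=K_J(x_2,\tau_2)$. By (G4), $\overline K=\overline{O_2}$, so
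(1) says that $x_1b_I\tau_1^{-1}\in\overline K$. By Propositions~\ref{prop:contract}
and~\ref{prop:translate}, this holds if and only if $K=K_J(a,c)$ for some
$a\leq x_1$ and $c\leq\tau_1$. By \eqref{eq:diag} and Proposition~\ref{prop:unique},
the pairs $(a,c)$ with $K=K_J(a,c)$ are the pairs $(x_2w,\tau_2w)$ with $w\in W_J$.
Thus (1) is equivalent to (2).

If $k$ is finite, then $G$ is quasi-split \cite[16.6]{Bor91}, so $Z_G(S)=T$. Pass to
the rational function field $k(\xi)$. Its absolute Galois group acts on $X^*(T)$
through its surjection onto $\Gamma$, so $S$ is still the maximal split subtorus of
$T=Z_G(S)$, hence a maximal split torus of $G$. Therefore $P$, $\Delta$, $W$ and the
base points are unchanged. Inclusions of orbit closures are unaffected by field
extension, and the infinite case applies.
\end{proof}

It remains to rewrite (2) as (3). We use a standard property of Coxeter groups;
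compare \cite[\S3]{He07}.

\begin{lemma}\label{lem:cox}
Let $a,a',c\in W$ with $a\leq a'$.
\begin{itemize}
\item[(i)] Some $d\leq c$ satisfies $ad\leq a'c$ and $\ell(ad)=\ell(a)-\ell(d)$.
\item[(ii)] Some $d\leq c$ satisfies $ac\leq a'd$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $c=s_1\cdots s_r$ be reduced. Put $a_0=a$, and let $a_j$ be the smaller of
$a_{j-1}$ and $a_{j-1}s_j$. The lifting property \cite[Proposition~2.2.7]{BB05} gives
$a_j\leq a's_1\cdots s_j$ by induction. We have $a_r=ad$, where $d$ is the product of
a subword with $\ell(a)-\ell(ad)$ letters. So $d\leq c$ and
$\ell(d)\leq\ell(a)-\ell(ad)\leq\ell(d)$, which proves (i). Multiplication by $w_0$
reverses the order, so (ii) follows from (i) applied to $w_0a'\leq w_0a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:order}, $(2)\Leftrightarrow(3)$]
By the subword property, $w\mapsto\tau_2w$ preserves the order on $W_J$. If
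$v\in W_J\cap W^I$, then $v$ sends $I$ to positive roots of $L_J$, so
$\tau_2v\in W^I$. Hence $e\mapsto\tau_2ve$ likewise preserves the order on $W_I$.

Assume (3). Lemma~\ref{lem:cox}(i), applied to $x_2v\leq x_1u$ and $c=u^{-1}$, gives
$d\leq u^{-1}$ with $x_2vd\leq x_1$. Also
$\tau_2vd\leq\tau_2vu^{-1}\leq\tau_1$. So $w=vd$ satisfies (2).

Assume (2). Lemma~\ref{lem:cox}(i), with $a=a'=x_2$ and $c=w$, gives $d\leq w$ with
$x_2d\leq x_2w$ and $\ell(x_2d)=\ell(x_2)-\ell(d)$. As $\tau_2d\leq\tau_2w$, we may
replace $w$ by $d$. Write $w=ve$ with $v\in W_J\cap W^I$ and $e\in W_I$. Then
\[
\ell(x_2v)\leq\ell(x_2w)+\ell(e)=\ell(x_2)-\ell(v)\leq\ell(x_2v).
\]
So equality holds, and subtracting $\ell(\sigma_2)$ gives
$\ell(\rho_2v)=\ell(\rho_2)-\ell(v)$. Lemma~\ref{lem:cox}(ii), applied to
$x_2w\leq x_1$ and $c=e^{-1}$, gives $u\leq e^{-1}$ with $x_2v\leq x_1u$. Finally
$u\in W_I$ and $\tau_2vu^{-1}\leq\tau_2ve\leq\tau_1$. This is (3).
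\end{proof}

\section{Topological closure}\label{sec:top}

Let $k$ carry a non-discrete $T_1$ ring topology. Then $k$ is infinite and $0$ lies
in the closure of $k^\times$. We use only two properties of the induced topology on
$\Gb(k)$: it refines the Zariski topology, and every $k$-morphism $\Aff^1\to\Gb$ is
continuous on $k$-points.

\begin{proof}[Proof of Theorem~\ref{thm:top}]
Let $K$ be a $P(k)\times P^-(k)$-orbit in $G(k)b_JG(k)$. By (G4), $K$ is Zariski dense
in its $P\times P^-$-orbit, so we must show that its topological closure is
$\overline K\cap\Gb(k)$. This set is closed and contains $K$.

Conversely, let $z\in\overline K\cap\Gb(k)$. By Theorem~\ref{thm:dec},
$z=pxb_I\tau^{-1}q$ with $p\in P(k)$, $q\in P^-(k)$, $x\in W$ and $\tau\in W^I$. Then
$xb_I\tau^{-1}\in\overline K$, and $I\subset J$ by (W2). Take $f$ as in
Proposition~\ref{prop:contract}(c). The continuous map $t\mapsto pf(t)q$ sends
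$k^\times$ into $K$ and $0$ to $z$. Hence $z$ lies in the topological closure of $K$.
\end{proof}

\end{document}
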